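\documentclass[journal,10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\begin{document}
\title{No Finite-Letter Formula for Non-Adaptive Coding over the Two-Way Wiretap Channel, with or without Cost Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-adaptive codes for the discrete memoryless two-way wiretap channel (TW-WC) under joint and individual secrecy. The best known general results are the single-letter inner bounds of Pierrot and Bloch and of Hayashi and Chen. We show that these bounds are not tight, and that no formula of their kind gives the capacity region. For an explicit one-parameter family of TW-WCs with fixed finite alphabets, we determine exactly the largest rate of one user when the other operates at its maximum rate. This rate exceeds every $k$-letter extension of the known bounds, and as a function of the parameter it has infinitely many corners. Hence the capacity regions have no description by finitely many auxiliary random variables of bounded cardinality. With a cost constraint, the same conclusion holds for one fixed channel. The results cover strong and weak secrecy, peak and average costs, and also the multiple-access wiretap channel. The converse rests on a structure theorem for random variables with small entropic doubling in powers of $\mathrm{SL}_2(\FF_5)$.
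\end{abstract}

\section{Introduction}
\subsection{Single-letter characterizations}
The secrecy capacity of a wiretap channel is the value of an optimization over finitely many random variables on finite sets \cite{Wyner,CK}. For many multi-user channels, beginning with Shannon's two-way channel \cite{Shannon}, only inner and outer bounds of this form are known. Whether an exact characterization always exists is an old question; see K\"orner \cite{Korner}. Several prominent inner bounds are now known to be loose, including those of Han and Kobayashi \cite{NXY} and of Marton \cite{HLL}. Such counterexamples leave open the possibility of a better formula.

\subsection{Two-way wiretap channel (preceding studies)}
In the TW-WC, two users exchange messages while an eavesdropper listens. Tekin and Yener \cite{TY} introduced cooperative jamming for this model, and El Gamal et al.\ \cite{GKYG} combined it with key exchange. Pierrot and Bloch \cite{PB} proved an inner bound under strong joint secrecy. Hayashi and Chen \cite{HC} gave inner bounds for non-adaptive codes under strong joint and strong individual secrecy, with or without a peak cost constraint. They also proved converses for certain additive channels.

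Later work treats adaptive codes and one-sided secrecy \cite{CH24,CH26,HC26}, and \cite{HC26} finds the non-adaptive one-sided capacity region of a particular binary channel. For non-adaptive codes under joint or individual secrecy, the bounds of \cite{PB,HC} are the best general single-letter bounds that we know. He and Yener \cite{HY} showed, for Gaussian channels, that structured jamming can outperform random jamming.

\subsection{Limits of finite-letter formulas (preceding studies)}
Agarwal \cite{Agarwal} ruled out a class of finite-letter formulas for channels with memory. Li proved that network coding is undecidable when the network is part of the input \cite{Li22}. He also showed that capacity regions do admit first-order descriptions if one may quantify over random variables with unbounded alphabets \cite{Li21}. The related question of whether almost-entropic regions are semialgebraic is studied in \cite{GMM}. We know of no earlier proof that a memoryless two-user problem with fixed finite alphabets has no formula with cardinality bounds.

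\subsection{Two-way wiretap channel with or without cost constraint (our contributions)}
The natural completion of \cite{HC} would be a converse to its inner bounds, or else a better formula with a matching converse. We show that neither exists.
\begin{itemize}
\item We construct channels $\sW_\theta$ and determine a corner point of their joint and individual secrecy capacity regions exactly (Theorem~\ref{T1}).
\item Without a cost constraint, this point lies outside every $k$-letter extension of the bounds of \cite{HC}, and no finite-letter formula describes the regions (Theorem~\ref{T2}).
\item With a cost constraint, no finite-letter formula works even for the single channel $\sW_1$ (Theorem~\ref{T3}).
\end{itemize}
The mechanism is as follows. When User~1 operates at its maximum rate, secrecy forces the jamming sequence of User~2 to be nearly invariant under the codeword of User~1, which acts through a non-abelian group. This makes the best jamming sequence behave like a repetition code. The length of a repetition code is an integer, and the optimal length tends to infinity as $\theta\to0$. Each change of the optimal length creates a corner.

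The proof draws on several earlier ideas. The use of a common algebraic code by two terminals goes back to K\"orner and Marton \cite{KM79}, and Lemma~\ref{Lcomp} is their argument for comparing channels \cite{KM77}. The link that charges User~2 for its randomness resembles the channel of \cite{KELW}. Our structure theorem is an approximate analogue of Scott's lemma on subdirect products of simple groups \cite{Scott}. It uses the entropic Ruzsa calculus \cite{Tao10}, a telescoping argument modeled on Tao's product set estimates \cite{Tao08}, and the chain rule in random order, as in the area theorem \cite{AKB}. Lemma~\ref{Ldown} is a weak monotone relative of the AND-testing theorem of \cite{FLMM}, and we prove it directly.

\subsection{Outline}
Section~\ref{S2} gives the model, the channel and the results. Section~\ref{S3} proves the entropy inequality behind the converse. Section~\ref{S4} proves Theorem~\ref{T1}, and Section~\ref{S5} deduces Theorems~\ref{T2} and~\ref{T3}. Section~\ref{S6} lists what remains open. The appendices prove four lemmas.

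\section{Channel model and main results}\label{S2}
\subsection{Formulation}
Logarithms are to base $2$, and $h$ is the binary entropy function. A TW-WC is a memoryless channel $\sW=P_{Y_1Y_2Z|X_1X_2}$ with finite alphabets. The messages $M_1,M_2$ are independent and uniform. A non-adaptive encoder produces $X_i^n$ from $M_i$ and private randomness. User~$i$ decodes the other message from $(X_i^n,Y_i^n)$, and possibly $M_i$, with vanishing average error probability.

Joint secrecy ($J$) bounds $I(M_1,M_2;Z^n)$. Individual secrecy ($I$) bounds both $I(M_1;Z^n)$ and $I(M_2;Z^n)$. The bound is $o(1)$ for strong secrecy and $o(n)$ for weak secrecy. A cost constraint with budget $c$ limits the cost per letter, either for every transmitted sequence (peak) or in expectation (average). For $a\in\{J,I\}$, we write $\mathcal C_a(\sW)$ and $\mathcal C_a(\sW,c)$ for the non-adaptive capacity regions without and with cost constraint. They are closed sets. \emph{All our results hold for either strength of secrecy, either type of decoder and either type of cost constraint.}

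For a product distribution $P_{V_1X_1}P_{V_2X_2}$, consider the nonnegative pairs satisfying
\begin{align}
R_1&\le I(V_1;Y_2|X_2)-I(V_1;Z),\qquad R_2\le I(V_2;Y_1|X_1)-I(V_2;Z),\label{in1}\\
f_a(R_1,R_2)&\le I(V_1;Y_2|X_2)+I(V_2;Y_1|X_1)-I(V_1,V_2;Z),\label{in2}
\end{align}
where $f_J=R_1+R_2$ and $f_I=\max\{R_1,R_2\}$. We use the following form of \cite[Theorems 1 and 2]{HC}. If the three right-hand sides are positive, these pairs are achievable under strong secrecy of type $a$. They remain achievable under a peak constraint if the distribution meets the budget in expectation.

Let $\mathcal R_a^{(k)}(\sW)$ be $1/k$ times the closed convex hull of all pairs satisfying \eqref{in1}--\eqref{in2} for the product channel $\sW^{\otimes k}$. The inner bounds of \cite{HC} are $\mathcal R_J^{(1)}$ and $\mathcal R_I^{(1)}$.

Now fix the channel alphabets. A \emph{finite-letter formula} describes a set of tuples $(\sW,R_1,R_2)$ or $(\sW,c,R_1,R_2)$ as follows. Its variables are real numbers and probability distributions on fixed finite sets. It starts from polynomial inequalities, with arbitrary real coefficients, in these variables and in the entropies of marginals. It then applies finitely many Boolean operations and quantifiers $\exists,\forall$. This class permits any fixed number of letters, any finite number of auxiliary random variables with cardinality bounds, Markov constraints, minimization over auxiliary receivers of bounded size, closures and convex hulls.

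\subsection{The channel}
Let $G=\mathrm{SL}_2(\FF_5)$, a perfect group of order $120$ with identity $e$. Put
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad v=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad g_0=e,\quad g_1=-u,\quad g_2=-v,
\]
with indices in $\FF_3$. Since $(-u)^5=(-v)^5=(u^{-1}v)^3=-e$ and $u,v$ generate $G$, we have:
\begin{itemize}
\item[(G1)] for $t\ne t'$, some power of $g_t^{-1}g_{t'}$ equals $-e$;
\item[(G2)] $g_1$ and $g_2$ generate $G$.
\end{itemize}
Fix any $\varphi:G\to\FF_2$ with $\varphi(-j)=\varphi(j)+1$ for all $j$. The inputs are
\begin{align*}
X_1&=(A,T,P,Q),& &A\in\{0,1\},\quad T,P,Q\in\FF_3,\\
X_2&=(J,K,L,L',U,U'),& &J\in G,\quad K,L,U'\in\FF_3,\quad L'\in\FF_2,\quad U\in\FF_3^3.
\end{align*}
Let $\theta\in(0,1]$. At each use the channel draws independent states: $E\sim\mathrm{Bern}(\theta)$, four variables $E_1,\dots,E_4\sim\mathrm{Bern}(1/2)$, and $\Pi$ uniform on $\FF_3^3$. The outputs of $\sW_\theta$ are
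\begin{align*}
Y_2&=\big(E,E_1,E_2;\ A,\ E_1(P+AET),\ Q+E_2T\big),\\
Y_1&=\big(E_3,E_4;\ U,\ U',\ L+E_3K,\ L'+E_4\varphi(J)\big),\\
Z&=\big(\Pi;\ g_TJ,\ P+K,\ U'+A,\ U+(T,P,Q)+A\Pi\big).
\end{align*}
The cost of $X_1$ is $A$, and $X_2$ is free.

User~1 must fill the output $E_1(P+AET)$ with entropy from $T$ and $P$. User~2 hides these by $J$ and $K$, at the price of interference on its own link. The output $Q+E_2T$ prevents User~1 from randomizing $T$. The inputs $U,U'$ let us treat both secrecy criteria at once.

For integers $m\ge1$, define
\begin{equation}\label{defF}
r_m(t)=\frac{1-(1-t)^m}{m},\qquad u_m(s)=r_m(s)\log3-r_m(\tfrac12),\qquad F(s)=\max_{m\ge1}u_m(s).
\end{equation}
For $s\in(0,1/2]$ we have $m\,u_m(s)\to\log3-1>0$. So the maximum is attained and $F(s)>0$. For example, $F(1/4)=u_7(1/4)\approx0.054$.

\begin{theorem}\label{T1}
Let $\theta\in(0,1]$, $c\in(0,1/2]$ and $a\in\{J,I\}$. The largest $R_1$ in $\mathcal C_a(\sW_\theta,c)$ is $R_1^*=h(c)+\frac32\log3$. The largest $R_2$ with $(R_1^*,R_2)\in\mathcal C_a(\sW_\theta,c)$ is $\rho_a(\theta,c)$, where
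\[
\rho_J(\theta,c)=1+\tfrac12\log3+F(c\theta/2),\qquad \rho_I(\theta,c)=\rho_J(\theta,c)+R_1^*.
\]
The same holds for $\mathcal C_a(\sW_\theta)$, with $c=1/2$ in these formulas.
\end{theorem}

\subsection{Capacity region (without cost constraint)}
\begin{theorem}\label{T2}
Let $a\in\{J,I\}$.
\begin{itemize}
\item[(i)] For every $\theta\in(0,1)$ and every $k$, each point of $\mathcal R_a^{(k)}(\sW_\theta)$ with $R_1=1+\frac32\log3$ satisfies $R_2\le\rho_a(\theta,\frac12)-F(\theta/4)$. In particular, $\mathcal R_a^{(k)}(\sW_\theta)\ne\mathcal C_a(\sW_\theta)$.
\item[(ii)] No finite-letter formula describes $\mathcal C_a(\sW_\theta)$ for all $\theta\in(0,1)$.
\end{itemize}
\end{theorem}

\subsection{Capacity region (with cost constraint)}
With a cost constraint, the size of the auxiliary alphabets may even be chosen after the channel.
\begin{theorem}\label{T3}
For $a\in\{J,I\}$, no finite-letter formula describes $\mathcal C_a(\sW_1,c)$ for all $c\in(0,1/2)$.
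\end{theorem}

\begin{corollary}\label{Cmac}
The joint and individual secrecy capacity regions of the two-user discrete memoryless multiple-access wiretap channel have no finite-letter formula.
\end{corollary}

\section{An entropy inequality for nearly invariant jamming}\label{S3}
A \emph{random set of density $t$} contains each index independently with probability $t$. We write $\xi_S$ for the restriction of a sequence $\xi$ to $S$. When $S$ is random, entropies involving $\xi_S$ are conditioned on $S$. Operations on sequences act letter by letter, and all alphabets are finite.

\begin{proposition}\label{P1}
Fix $s\in(0,1/2]$ and $\eta>0$. There is $\delta>0$ such that the following holds for all $n$. Let $T\in\FF_3^n$ and $J\in G^n$, and let $(T,\Lambda)$ be independent of $J$. Let $S$ be a random set of density $s$ that is a function of $\Lambda$, and let $S'$ be an independent random set of density $1/2$. If $I(T;g_TJ|\Lambda)\le\delta n$, then
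\[
H(T_S|\Lambda)-H(\varphi(J)_{S'})\le n\,(F(s)+\eta).
\]
\end{proposition}

The proof has three parts.
\begin{itemize}
\item Section~\ref{S3A} replaces $J$ by a variable with small doubling.
\item Sections~\ref{S3B} and~\ref{S3C} show that such a variable looks like a repetition code at most coordinates.
\item Section~\ref{S3D} sums a single-letter inequality over the coordinates.
\end{itemize}

\subsection{Small doubling}\label{S3A}
For $B\in G^n$ with an independent copy $B'$, put
\[
\sigma(B)=\big[H(B'^{-1}B)-H(B)\big]+\big[H(BB'^{-1})-H(B)\big].
\]
Both brackets are nonnegative.

\begin{lemma}\label{Lreg}
For every $\eta>0$ there is $\delta>0$ with the following property for all $n$. Suppose that $\Gamma,J\in G^n$, that $(\Gamma,\Lambda)$ is independent of $J$, and that $I(\Gamma;\Gamma J|\Lambda)\le\delta n$. Then there is a variable $\Omega$, with $(J,\Omega)$ independent of $(\Gamma,\Lambda)$, such that
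\[
I(\Gamma;\Gamma J|\Lambda,\Omega)\le\eta n,\qquad \sum_\omega P_\Omega(\omega)\,\sigma(J|\Omega=\omega)\le\eta n.
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{Areg}.\end{IEEEproof}

\begin{lemma}\label{Lcomm}
Let $B^1,\dots,B^4$ each have the law of $B$, with arbitrary dependence among them, and let them be jointly independent of $B$. Then the commutator $V=[B^1(B^2)^{-1},\,B^3(B^4)^{-1}]$ satisfies $H(VB)-H(B)\le16\,\sigma(B)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{Acomm}.\end{IEEEproof}

\subsection{Single-letter analysis}\label{S3B}
For distributions $\mu,\nu$ on $G$, let $d(\mu,\nu)=H(\mu*\nu)-H(\nu)\ge0$.

\begin{lemma}\label{Lloc}
Fix an ordering of $[n]$, and let $V,B\in G^n$. For each $i$, let $\mathcal F_i$ be a random variable that determines $V_{<i}$, with $(V,\mathcal F_i)$ independent of $B$. Let $\mu_i$ be the law of $V_i$ given $\mathcal F_i$, and let $\nu_i$ be the law of $B_i$ given $B_{<i}$. Then
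\[
\sum_i\EE\,d(\mu_i,\nu_i)\le H(VB)-H(B).
\]
\end{lemma}
\begin{IEEEproof}
We have $H((VB)_i|(VB)_{<i})\ge H(V_iB_i|\mathcal F_i,B_{<i})=\EE H(\mu_i*\nu_i)$. Sum over $i$.
\end{IEEEproof}

Fix $\alpha\in(0,1/400]$. Call a random distribution $\nu$ on $G$ \emph{$\alpha$-uniform} if $\EE H(\nu)\ge\log|G|-\alpha$.

\begin{lemma}\label{Lsingle}
There is $C=C(\alpha)$ such that the following hold for independent random distributions $\mu,\nu$ on $G$.
\begin{itemize}
\item[(a)] If $\mu$ is supported on $\{g_0,g_1,g_2\}$, then
\[
\EE H(\mu)-\EE H(\varphi(\nu))\le(\log3-1)\,\mathbf 1[\nu\text{ is $\alpha$-uniform}]+\alpha+C\,\EE\,d(\mu,\nu).
\]
\item[(b)] Suppose that $\mu$ is the law of $[x_1x_2^{-1},x_3x_4^{-1}]$, where the $x_r$ are drawn independently from $\alpha$-uniform random distributions $\mu^1,\dots,\mu^4$. The $\mu^r$ may depend on each other. If $\nu$ is not $\alpha$-uniform, then $C\,\EE\,d(\mu,\nu)\ge1$.
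\end{itemize}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{Asingle}.\end{IEEEproof}

\subsection{The repetition structure}\label{S3C}
Write $t\oplus t'=t+t'-tt'$, and read $(1-t)^\infty$ as $0$. For $p:[0,1]\to[0,1]$, put
\[
\gamma_\varepsilon(p)=\int_0^1\!\!\int_0^1(1-t)(1-t')\big[p(t\oplus\varepsilon)p(t'\oplus\varepsilon)-p(t\oplus t')\big]^+dt\,dt'.
\]
The next lemma is where integers enter.

\begin{lemma}\label{Ldown}
For every $\eta>0$ there is $\varepsilon\in(0,1)$ with the following property. Let $\cE$ be a family of subsets of a finite set that is closed under taking subsets. Let $p(t)$ be the probability that a random set of density $t$ lies in $\cE$. If $\gamma_\varepsilon(p)\le\varepsilon$, then $\int_0^1|p(t)-(1-t)^{m-1}|\,dt\le\eta$ for some $m\in\{1,2,\dots,\infty\}$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{Adown}.\end{IEEEproof}

For $B\in G^n$, define
\[
\cE_i=\{R\subset[n]\setminus\{i\}: H(B_i|B_R)\ge\log|G|-\alpha\}.
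\]
This family is closed under taking subsets. Let $p_i(t)$ be its probability at density $t$. If $B$ repeats independent uniform symbols in blocks of length $m$, then $p_i(t)=(1-t)^{m-1}$.

\begin{lemma}\label{Lstruct}
For every $\eta>0$ there is $\delta=\delta(\alpha,\eta)>0$ such that $\sigma(B)\le\delta n$ implies
\[
\sum_i\int_0^1|p_i(t)-(1-t)^{m_i-1}|\,dt\le\eta n\quad\text{for some }m_1,\dots,m_n\in\{1,2,\dots,\infty\}.
\]
\end{lemma}
\begin{IEEEproof}
Fix sets $S_1,S_2\subset[n]$ and distinct labels $\lambda_i\in[0,1]$. Put $R_i=\{j:\lambda_j<\lambda_i\}$. Let $B^1,B^2$ be copies of $B$ that agree on $S_1$ and are conditionally independent given their values there. Independently, define $B^3,B^4$ in the same way from $S_2$. The commutator $V$ of Lemma~\ref{Lcomm} equals $e$ on $S_1\cup S_2$.

Order $[n]$ with $S_1\cup S_2$ first and the other indices by label. For $i\notin S_1\cup S_2$, the predecessors of $i$ form the set $S_1\cup S_2\cup R_i$. For such $i$, let
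\[
\mathcal F_i=(B^1_{S_1\cup R_i},B^2_{S_1\cup R_i},B^3_{S_2\cup R_i},B^4_{S_2\cup R_i}),
\]
and let $\mathcal F_i$ be trivial for the other $i$. Given $\mathcal F_i$, the four symbols $B^r_i$ are independent. Their laws are posteriors of $B_i$ given $B_{S_1\cup R_i}$ or $B_{S_2\cup R_i}$. By Lemmas~\ref{Lcomm}, \ref{Lloc} and~\ref{Lsingle}(b), at most $16C\sigma(B)$ indices $i\notin S_1\cup S_2$ satisfy
\begin{equation}\label{bad}
S_1\cup R_i\in\cE_i,\qquad S_2\cup R_i\in\cE_i,\qquad S_1\cup S_2\cup R_i\notin\cE_i.
\end{equation}

Now choose $S_1,S_2$ at random with densities $t,t'$, and choose i.i.d.\ uniform labels, all independently. Condition on $i\notin S_1\cup S_2$ and on $\lambda_i=r\le\varepsilon$. Harris' inequality \cite{Harris} states that decreasing events are positively correlated under a product measure. So \eqref{bad} has probability at least
\[
p_i(t\oplus r)p_i(t'\oplus r)-p_i(t\oplus t'\oplus r)\ \ge\ p_i(t\oplus\varepsilon)p_i(t'\oplus\varepsilon)-p_i(t\oplus t').
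\]
Integrating over $r\in[0,\varepsilon]$ and over $t,t'$ gives $\varepsilon\sum_i\gamma_\varepsilon(p_i)\le16C\sigma(B)$.

Take $\varepsilon$ from Lemma~\ref{Ldown} with $\eta/2$, and put $\delta=\varepsilon^2\eta/(32C)$. Then $\gamma_\varepsilon(p_i)>\varepsilon$ for at most $\eta n/2$ indices, each contributing at most $1$ to the sum. Lemma~\ref{Ldown} applies to all other indices.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{P1}}\label{S3D}
Apply Lemma~\ref{Lreg} to $\Gamma=g_T$. We have $H(\varphi(J)_{S'})\ge H(\varphi(J)_{S'}|\Omega)$ and $H(T_S|\Lambda)\le n\log3$. By Markov's inequality over $\Omega$, it therefore suffices to prove the claim with $J$ replaced by a variable $B$ satisfying
\[
\sigma(B)\le\delta'n,\qquad I(T;g_TB|\Lambda)\le\delta'n,
\]
where $\delta'>0$ is as small as we wish.

Given $\Lambda$, draw independent labels $\lambda_i$, uniform on $[0,s]$ for $i\in S$ and uniform on $(s,1]$ otherwise. Unconditionally, the labels are i.i.d.\ uniform on $[0,1]$. Put $R_i=\{j:\lambda_j<\lambda_i\}$ and $y_i=H(\varphi(B_i)|B_{R_i})$.

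For fixed labels and a fixed value of $\Lambda$, use Lemma~\ref{Lloc} with $V=g_T$ and $\mathcal F_i=T_{R_i}$. Sum Lemma~\ref{Lsingle}(a) over $i\in S$ and average. By the chain rule,
\begin{equation}\label{rew}
H(T_S|\Lambda)\le\EE\sum_{i:\lambda_i\le s}y_i+(\log3-1)\sum_i\int_0^sp_i(t)\,dt+(\alpha+C\delta')n.
\end{equation}
If $R_i\in\cE_i$, then $y_i\ge1-\alpha$. This follows from data processing for relative entropy, because $\varphi$ maps the uniform law to the uniform law. Realizing $S'$ as $\{i:\lambda_i\le1/2\}$, we obtain
\begin{equation}\label{pen}
H(\varphi(B)_{S'})\ge\EE\sum_{i:\lambda_i\le1/2}y_i\ge\EE\sum_{i:\lambda_i\le s}y_i+\sum_i\int_s^{1/2}p_i(t)\,dt-\alpha n.
\end{equation}

Subtract \eqref{pen} from \eqref{rew}. For $p(t)=(1-t)^{m-1}$ we have
\[
(\log3-1)\int_0^sp-\int_s^{1/2}p=u_m(s)\le F(s),
\]
and for $m=\infty$ the left-hand side is $0<F(s)$. By Lemma~\ref{Lstruct}, replacing each $p_i$ by such a function changes the total by an arbitrarily small multiple of $n$ when $\delta'$ is small. Choosing first $\alpha$ and then $\delta'$ completes the proof. \hfill$\blacksquare$

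\section{Proof of Theorem~\ref{T1}}\label{S4}
Put $s=c\theta/2$. We prove achievability under strong secrecy and the peak constraint. We prove the converse under weak secrecy and the average constraint, with no constraint needed when $c=1/2$.

In this section letters denote whole sequences. Entropies are conditioned on the states $E,E_1,\dots,E_4$, which are independent of the inputs and of $Z$. Let $S_r$ be the set of positions where $E_r=1$, and write $Y'=E_1(P+AET)$.

\subsection{Achievability}
Fix $m$, let $N$ be a multiple of $m$, and divide $[N]$ into blocks of length $m$. We apply \eqref{in1}--\eqref{in2} to $\sW_\theta^{\otimes N}$ with the following independent inputs.
\begin{itemize}
\item $A$ is i.i.d.\ $\mathrm{Bern}(c)$, and $Q,L,L',U,U'$ are uniform.
\item $T$ and $J$ are uniform among the sequences that are constant on each block.
\item $P$ and $K$ are uniform on a subspace $\mathcal D\subset\FF_3^N$ spanned by $\ell=\lceil N(\frac12-r_m(s))\rceil$ vectors.
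\end{itemize}

Given $A$ and the states, $Y'$ is uniform on $\mathcal L+\mathcal D_{S_1}$. Here $\mathcal L\subset\FF_3^{S_1}$ is a subspace whose dimension is the number of blocks containing a position with $AEE_1=1$. This dimension has mean $Nr_m(s)$ and variance $O(N)$, while $|S_1|$ has mean $N/2$ and variance $O(N)$.

Choose the $\ell$ spanning vectors uniformly at random. A uniform $b\times\ell$ matrix over $\FF_3$ has expected rank at least $\min\{b,\ell\}-1$. Applied in $\FF_3^{S_1}/\mathcal L$, this shows that $\mathcal L+\mathcal D_{S_1}$ has expected dimension $N/2-O(\sqrt N)$. Fix $\mathcal D$ with $H(Y'|A)\ge\frac N2\log3-O(\sqrt N)$.

Take $V_1=X_1$ and $V_2=(L,L',U,U')$. Then
\[
I_1:=I(V_1;Y_2|X_2)=NR_1^*-O(\sqrt N),\qquad I(V_2;Y_1|X_1)=4N\log3+I_2,
\]
where
\[
I_2=N\log6-H(K_{S_3})-H(\varphi(J)_{S_4})\ge N\log6-\ell\log3-Nr_m(\tfrac12)\ge N\big(1+\tfrac12\log3+u_m(s)\big)-\log3.
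\]
The pair $(g_TJ,P+K)$ is uniform on a fixed group, whatever the values of $V_1,V_2$. Hence
\[
I(V_1;Z)=0,\qquad I(V_2;Z)=4N\log3-H(X_1),\qquad I(V_1,V_2;Z)=4N\log3.
\]
Since $H(X_1)\ge I_1$, the pair $(I_1,I_2)$ satisfies \eqref{in1}--\eqref{in2} for $a=J$, and $(I_1,I_1+I_2)$ satisfies them for $a=I$. Divide by $N$, let $N\to\infty$, and choose the best $m$. Closedness gives $(R_1^*,\rho_a)\in\mathcal C_a(\sW_\theta,c)$. Lengths that are not multiples of $N$ are handled by padding with a fixed input of cost zero.

\subsection{Comparison of channels}
\begin{lemma}\label{Lcomp}
Let $f_i,f_i'$ be random functions, independent across $i$ and independent of $(\xi_1,\dots,\xi_n,\Omega)$. Suppose that $H(f_i(\zeta)|f_i)\le H(f'_i(\zeta)|f'_i)$ for every $i$ and every $\zeta$ independent of $f_i,f_i'$. Then
\[
H\big((f_i(\xi_i))_i\,\big|\,f,\Omega\big)\le H\big((f'_i(\xi_i))_i\,\big|\,f',\Omega\big).
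\]
\end{lemma}
\begin{IEEEproof}
Replace $f_i$ by $f_i'$ for one $i$ at a time. At each step, condition on $\Omega$ and on the other functions and outputs.
\end{IEEEproof}

\subsection{Converse}\label{S4C}
Consider a sequence of codes of length $n$ with vanishing error probability and $I(M_1;Z)=o(n)$. For $\sW_\theta$, the pair $(M_2,X_2)$ is independent of $(M_1,Y_2)$, and symmetrically. So Fano's inequality gives $nR_1\le I(M_1;Y_2)+o(n)$ and $nR_2\le I(M_2;Y_1)+o(n)$.

\emph{Step 1: the whole input of User~1 is secret.} We have
\[
I(M_1;Y_2)\le H(A)+H(Y'|A)+n\log3-H(Y_2|M_1).
\]
Since $H(A)\le nh(c)$ and $H(Y'|A)\le\frac n2\log3$, this gives $R_1\le R_1^*$. From now on let $R_1=R_1^*$. Then
\begin{equation}\label{sat}
H(A)\ge nh(c)-o(n),\qquad H(Y'|A)\ge\tfrac n2\log3-o(n),\qquad H(Y_2|M_1)=o(n).
\end{equation}
The sequences $Q+E_2T$ and $Q+(1-E_2)T$ have the same conditional entropy given $M_1$, and together they determine $(T,Q)$. Hence $H(A,T,Q|M_1)=o(n)$, and so $H(E_1P|M_1)=o(n)$. The same argument with $1-E_1$ gives $H(P|M_1)=o(n)$. Therefore
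\begin{equation}\label{leak}
H(X_1|M_1)=o(n),\qquad I(X_1;Z)\le I(M_1;Z)+H(X_1|M_1)=o(n).
\end{equation}

\emph{Step 2: $U$ is nearly independent of $(J,K,U')$.} Write
\[
Z^\circ=(g_TJ,\ P+K,\ U'+A),\qquad Z'=U+(T,P,Q)+A\Pi.
\]
Let $\iota$ be uniform on $[n]$, and put $\omega=(\iota,Z^\circ,Z'_{<\iota},\Pi_{<\iota})$. By \eqref{sat} and \eqref{leak}, $\Pr[A_\iota=1]\to c$ and
\[
I(A_\iota;Z'_\iota,\Pi_\iota,\omega)\le h(c)-\tfrac1nH(A|Z)\to0.
\]
By Pinsker's inequality, the laws of $(Z'_\iota,\Pi_\iota,\omega)$ given $A_\iota=0$ and given $A_\iota=1$ are at total variation distance $o(1)$. Under the first law, $\Pi_\iota$ is uniform and independent of $(Z'_\iota,\omega)$. Under the second, $Z'_\iota$ is uniform and independent of $\omega$. So both laws are within $o(1)$ of one under which $Z'_\iota$ is uniform and independent of $(\Pi_\iota,\omega)$.

The modulus of continuity of conditional entropy does not depend on the alphabet of the conditioning variable. Thus
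\[
H(Z'|Z^\circ,\Pi)=nH(Z'_\iota|\Pi_\iota,\omega)\ge3n\log3-o(n).
\]
By \eqref{leak}, $H(U|J,K,U')=H(Z'|Z^\circ,\Pi,X_1)\ge3n\log3-o(n)$. Consequently
\begin{equation}\label{Uind}
I(U;J,K|U')=o(n).
\end{equation}

\emph{Step 3: the loss of User~2.} Put $\Psi=(K_{S_3},\varphi(J)_{S_4})$. For single letters, $\frac12H(K)\le\frac12H(L)+\frac12H(L+K)$, and likewise for $(L',\varphi(J))$. Lemma~\ref{Lcomp}, applied to these $2n$ coordinates, gives
\[
H\big(L+E_3K,\ L'+E_4\varphi(J)\,\big|\,M_2,U,U'\big)\ge H(\Psi|M_2,U,U').
\]
Hence
\begin{align*}
I(M_2;Y_1)&\le I(M_2;U,U')+n\log6-H(\Psi|M_2,U,U')\\
&\le n\log6-H(\Psi|U,U')+I(M_2;U,U',J,K).
\end{align*}
Given $X_1$ and $\Pi$, the output $Z$ is equivalent to $(U,U',J,K)$. So the last term equals $I(M_2;Z|X_1,M_1)$, which is at most $I(M_2;Z|M_1)+H(X_1|M_1)$. With \eqref{leak} and \eqref{Uind}, we obtain
\begin{equation}\label{R2}
I(M_2;Y_1)-I(M_2;Z|M_1)\le n\log6-H(\Psi|U')+o(n).
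\end{equation}
The term $I(M_2;Z|M_1)$ is $o(n)$ under joint secrecy. Under individual secrecy it is at most $I(M_2;Z)+H(M_1)=nR_1^*+o(n)$. Both converses therefore follow from
\begin{equation}\label{goal}
H(\Psi|U')\ge n\big(\tfrac12\log3-F(s)\big)-o(n).
\end{equation}

\emph{Step 4: proof of \eqref{goal}.} Replacing $S_3$ by $S_1$ in $\Psi$ does not change $H(\Psi|U')$. Thus
\begin{equation}\label{split}
H(\Psi|U')=H(K_{S_1}|U')+H(\varphi(J)_{S_4}|\Xi),\qquad \Xi:=(S_1,U',K_{S_1}).
\end{equation}
Since $Z$ contains $P+K$ and $U'+A$, the first term satisfies
\begin{align}
H(K_{S_1}|U')&=H((P+K)_{S_1}|X_1,U')\nonumber\\
&\ge H((P+K)_{S_1}|A,U')-I(X_1;Z)\ \ge\ H(P_{S_1}|A)-o(n).\label{Kb}
\end{align}

For the second term, add a further state sequence $E_1'$, an independent copy of $E_1$. Let $S$ be the set where $AEE_1'=1$. For single letters,
\[
\tfrac12H(P+T)\le\tfrac14\big[H(P,T)+H(P)+H(T)\big].
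\]
So Lemma~\ref{Lcomp} compares the output $(A,Y')$ with the output $(A,\,E_1P,\,AEE_1'T)$, and gives
\begin{equation}\label{Yb}
H(Y'|A)\le H(P_{S_1}|A)+H(T_S|A,P_{S_1}).
\end{equation}

By \eqref{sat} and the cost constraint,
\[
D(P_A\|\mathrm{Bern}(c)^n)\le nh(c)-H(A)=o(n).
\]
Marton's inequality \cite{Marton} states that a law at relative entropy $D$ from a product law can be coupled to it with expected Hamming distance $O(\sqrt{nD})$. We thus get an i.i.d.\ $\mathrm{Bern}(c)$ sequence $\tilde A$ at expected distance $o(n)$ from $A$. We take it conditionally independent of everything else given $A$.

Let $\tilde S$ be the set where $\tilde AEE_1'=1$. It is a random set of density $s$, independent of $\Xi$. Put $\Lambda=(A,\tilde A,E,E_1',P_{S_1})$. Since $\EE|S\setminus\tilde S|=o(n)$,
\begin{equation}\label{Tb}
H(T_S|A,P_{S_1})\le H(T_{\tilde S}|\Lambda,\Xi)+o(n).
\end{equation}

Given $\Xi$, the pair $(T,\Lambda)$ is independent of $J$. Given $\Lambda$ and $S_1$, the variables $U'$ and $K_{S_1}$ are functions of $Z$. Therefore
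\[
I(T;g_TJ|\Lambda,\Xi)\le I(T;Z|\Lambda,S_1)\le I(X_1;Z)=o(n).
\]
By Markov's inequality, Proposition~\ref{P1} applies for all values of $\Xi$ outside a set of probability $o(1)$. It yields
\[
H(\varphi(J)_{S_4}|\Xi)\ge H(T_{\tilde S}|\Lambda,\Xi)-nF(s)-o(n).
\]
Together with \eqref{split}--\eqref{Tb}, this gives $H(\Psi|U')\ge H(Y'|A)-nF(s)-o(n)$. Now \eqref{goal} follows from \eqref{sat}. \hfill$\blacksquare$

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{S5}
\subsection{The $k$-letter bounds}
We prove Theorem~\ref{T2}(i), with $c=1/2$. The support lemma \cite{CK} bounds the alphabets of $V_1$ and $V_2$, one after the other, without changing \eqref{in1}--\eqref{in2}. So $\mathcal R_a^{(k)}$ is the convex hull of a compact set, on which $R_1\le R_1^*$. It therefore suffices to consider one product distribution with
\[
I(V_1;Y_2)-I(V_1;Z)\ge kR_1^*.
\]

Run Section~\ref{S4C} with $n=k$ and with $V_i$ in place of $M_i$. Step~1 forces $I(V_1;Y_2)=kR_1^*$ and $I(V_1;Z)=0$. All the $o(n)$ terms in \eqref{sat}--\eqref{R2} and \eqref{Kb} are then zero. Since $\theta<1$, with positive probability $E=0$ and $E_1=1$ in all $k$ letters. So the equality $H(Y'|A)=\frac k2\log3$ forces $P$ to be uniform given $A$. By \eqref{R2}, \eqref{split} and \eqref{Kb},
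\[
I(V_2;Y_1)-I(V_2;Z|V_1)\le k\big(\log6-\tfrac12\log3\big).
\]
Hence \eqref{in2} gives $f_a(R_1^*,R_2)\le R_1^*+1+\frac12\log3$, which is the claim.

\subsection{Infinitely many corners}
We claim that $F$ is non-differentiable at infinitely many points of $(0,1/4)$.

Since $F>0$ and $u_m\le(\log3)/m$, the function $F$ is locally the maximum of finitely many $u_m$. The derivatives $u_m'(s)=(1-s)^{m-1}\log3$ are distinct for distinct $m$. So $F$ is non-differentiable wherever the maximizing $m$ is not unique.

Suppose that there were only finitely many such points. On some interval $(0,s_0)$ the maximizer would then be unique and locally constant, hence constant. But $u_m(s)\le s\log3-1/(2m)$, so any maximizer satisfies $m>1/(2s\log3)$. This is a contradiction as $s\to0$.

\subsection{No finite-letter formula}
A set given by a finite-letter formula is definable in the real field with exponentiation. We use two results about this structure.
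\begin{itemize}
\item It is o-minimal, that is, each definable subset of $\mathbb R$ is a finite union of points and intervals \cite{Wilkie}.
\item In an o-minimal expansion of the real field, a definable function on an interval is differentiable outside a finite set \cite[Ch.~7]{vdD}.
\end{itemize}
The transition probabilities of $\sW_\theta$ are affine in $\theta$. By Theorem~\ref{T1}, a finite-letter formula for $\mathcal C_a(\sW_\theta)$ would therefore make $\theta\mapsto F(\theta/4)$ definable on $(0,1)$. A formula for $\mathcal C_a(\sW_1,c)$ would make $c\mapsto F(c/2)$ definable on $(0,1/2)$. Both functions have infinitely many corners. This proves Theorem~\ref{T2}(ii) and Theorem~\ref{T3}.

For Corollary~\ref{Cmac}, give $(Y_1,Y_2)$ to a single receiver. In both models, everything that the decoder of $M_1$ sees besides $Y_2^n$ is independent of $(M_1,Y_2^n)$, and symmetrically for $M_2$. So the capacity regions of the two models coincide. \hfill$\blacksquare$

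\section{Conclusion}\label{S6}
We have determined a corner point of the non-adaptive secrecy capacity regions of the channels $\sW_\theta$. It shows that the inner bounds of \cite{PB,HC} are not tight at any finite number of letters, and that no other finite-letter formula is exact. The argument also excludes descriptions in every other o-minimal expansion of the real exponential field.

Three questions are not settled here. First, our converse does not cover adaptive codes, because an exchanged key would let User~1 randomize its input. Second, without a cost constraint we need a family of channels on fixed alphabets. We do not know a single TW-WC whose unconstrained region has no finite-letter description. Third, our results do not exclude formulas with unbounded auxiliary alphabets, nor algorithms that approximate the regions.

\appendices
\section{Proof of Lemma~\ref{Lreg}}\label{Areg}
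We use the following form of Ruzsa's inequality. If $P_1,P_2\in G^n$ and the product $P_1P_2$ is a function of $R$, then
\begin{equation}\label{ruzsa}
H(P_1P_2)\le H(P_1)+H(P_2)-H(P_1,P_2|R).
\end{equation}
Indeed, $H(P_1,P_2)=H(P_1P_2)+H(P_1,P_2|P_1P_2)\ge H(P_1P_2)+H(P_1,P_2|R)$.

Define a Markov chain $J^0,J^1,\dots$ with $J^0\sim J$. From the state $j$, draw a fresh copy of $(\Gamma,\Lambda)$ and put $z=\Gamma j$. Draw $\Gamma'$ from the conditional law of $\Gamma$ given $\Lambda$ and $\Gamma J=z$. Then move to $\Gamma'^{-1}z$. The states $J^0,J^1$ are i.i.d.\ given $(\Lambda,\Gamma J^0)$, so the chain is stationary and reversible.

Put $W_k=J^k(J^0)^{-1}$ and
\[
h_k=H(J^k|J^0)=H(W_k|J^0)=H(W_k|J^k).
\]
The sequence $h_k$ is nondecreasing and at most $n\log|G|$. For one step, $W_1=\Gamma'^{-1}\Gamma$, and
\[
I(W_1;J^0)\le I(\Gamma';J^0|\Gamma,\Lambda)\le I(\Gamma';\Gamma J^0|\Lambda)\le\delta n.
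\]
The chain rule over the increments and the Markov property then give
\begin{equation}\label{Wk}
I(W_k;J^k)=I(W_k;J^0)\le k\delta n.
\end{equation}

Fix an integer $M$, and put $\varepsilon=(\log|G|)/M+2^M\delta$. For some $k\in\{1,2,4,\dots,2^{M-1}\}$ we have $h_{2k}-h_k\le n(\log|G|)/M$. By \eqref{Wk}, $H(W_{2k})\le h_k+\varepsilon n$.

Write $W=W_k$. Draw $\tilde J$ from the conditional law of $J^k$ given $W$, independently of the chain given $W$. We take $(J,\Omega)$ to be $(J^k,(J^0,\tilde J))$. By \eqref{Wk},
\begin{equation}\label{low}
H(J^k|\Omega)=H(W|\Omega)\ge H(W)-2k\delta n\ge h_k-\varepsilon n.
\end{equation}

\emph{Invariance.} Use $(\Gamma,\Lambda)$ as the draw for step $k+1$. Data processing gives $I(\Gamma J^k;J^0|\Lambda)\ge I(J^{k+1};J^0)$. Hence
\[
H(\Gamma J^k|\Lambda,J^0)\le H(J)+\delta n-I(J^{k+1};J^0)=h_{k+1}+\delta n\le h_k+\varepsilon n.
\]
With \eqref{low}, this gives $I(\Gamma;\Gamma J^k|\Lambda,\Omega)\le2\varepsilon n$.

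\emph{Doubling.} Given $\Omega$, the variable $J^k$ is a fixed right translate of $W$, and $\sigma$ is invariant under right translation. Let $W,W'$ be conditionally i.i.d.\ given $\Omega$.

Let $W''$ be a further copy, drawn given $J^0$ alone. By reversibility, $WW''^{-1}$ and $W''W'^{-1}$ both have the law of $W_{2k}$. Apply \eqref{ruzsa} to these two factors, conditionally on $J^0$, with $R=(W,W')$. This gives
\[
H(WW'^{-1}|\Omega)\le H(WW'^{-1}|J^0)\le2H(W_{2k})-h_k\le h_k+2\varepsilon n.
\]
If instead $W''$ is drawn given $\tilde J$ alone, then $W'^{-1}W''$ and $W''^{-1}W$ have the law of $W_{2k}$. The same argument gives $H(W'^{-1}W|\Omega)\le h_k+2\varepsilon n$.

By \eqref{low}, the average of $\sigma$ is at most $6\varepsilon n$. Choose $M$ and then $\delta$ so that $6\varepsilon\le\eta$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{Lcomm}}\label{Acomm}
Let $B,B',B''$ be i.i.d. For a variable $V\in G^n$ independent of them, put
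\[
N(V)=H(B'^{-1}VB)-H(B).
\]
Then $N(V^{-1})=N(V)$. Conditioning on $B'$ gives $H(VB)-H(B)\le N(V)$.

Apply \eqref{ruzsa} with $P_1=B'^{-1}V_1B''$, $P_2=B''^{-1}V_2B$ and $R=(B,B',V_1,V_2)$. This gives
\[
N(V_1V_2)\le N(V_1)+N(V_2)
\]
for \emph{every} joint law of $(V_1,V_2)$.

Next let $D,D'$ be further independent copies of $B$. Apply \eqref{ruzsa} with $P_1=B'^{-1}D$, $P_2=D'^{-1}B$ and $R=(B,B',DD'^{-1})$. Here $H(P_1,P_2|R)=2H(B)-H(DD'^{-1})$, so $N(DD'^{-1})\le2\sigma(B)$. Conditioning on $D'$ yields a fixed $b\in G^n$ with $N(Db^{-1})\le2\sigma(B)$.

The commutator in the lemma is a product of eight factors of the form $(B^rb^{-1})^{\pm1}$. Hence $N(V)\le16\sigma(B)$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{Lsingle}}\label{Asingle}
By strict concavity of entropy, $d(\mu,\nu)=0$ holds only if $\nu$ is invariant under left multiplication by $g^{-1}g'$ for all $g,g'$ in the support of $\mu$.

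Suppose that (a) or (b) fails for arbitrarily large $C$. Along the counterexamples, $\EE\,d(\mu,\nu)\to0$. Pass to a subsequence along which the laws of the random distributions converge weakly. In the limit, $\mu$ and $\nu$ are independent and $d(\mu,\nu)=0$ almost surely.

(a) Suppose that the limit $\mu$ has three atoms with positive probability. By independence and (G2), $\nu$ is almost surely uniform. The counterexamples are then eventually $\alpha$-uniform, and the left-hand side tends to a value at most $\log3-1$.

Otherwise $H(\mu)\le1$ almost surely. Either $\mu$ is almost surely a point mass, or by (G1) $\nu$ is almost surely invariant under $-e$, so that $H(\varphi(\nu))=1$. The left-hand side then tends to a value at most $0$. Both cases contradict the margin $\alpha$.

(b) A distribution on $G$ without full support has entropy at most $\log|G|-\log\frac{120}{119}$, and $\log\frac{120}{119}>4\alpha$. So each limit $\mu^r$ lacks full support with probability less than $1/4$. With positive probability all four have full support, and then $\mu$ charges $e$ and every commutator. Since $G$ is perfect, $\nu$ is almost surely uniform. This contradicts $\EE H(\nu)\le\log|G|-\alpha$. \hfill$\blacksquare$

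\section{Proof of Lemma~\ref{Ldown}}\label{Adown}
Define a continuous function $\psi\ge0$ on $[0,1]$ by $\psi(0)=0$ and
\[
\psi(x)=(x-2^{-k-1})(2^{-k}-x)\qquad\text{for }2^{-k-1}\le x\le2^{-k},\quad k=0,1,\dots.
\]
Its positive zeros are the numbers $2^{-k}$. It satisfies $\psi(x/2)=\psi(x)/4$, and it is $x$-Lipschitz on $[0,x]$. We first show that every family closed under taking subsets satisfies
\begin{equation}\label{iso}
p(\tfrac34)\le\Phi(p(\tfrac12)),\qquad\text{where }\Phi(x)=x^2-\tfrac12\psi(x).
\end{equation}

We use induction on the ground set. When it is empty, $p\equiv0$ or $p\equiv1$, and \eqref{iso} holds. Otherwise fix an element. Let $x_0\le x_1$ be the probabilities at density $1/2$ of the two sections of $\cE$, in which this element is present and absent, respectively. Then $p(\frac12)=x:=(x_0+x_1)/2$, and by induction $p(\frac34)\le\frac34\Phi(x_0)+\frac14\Phi(x_1)$. Since
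\[
x^2-\tfrac34x_0^2-\tfrac14x_1^2=\tfrac12x_0(x_1-x_0),
\]
it suffices to prove
\[
\psi(x)-\tfrac34\psi(x_0)-\tfrac14\psi(x_1)\le x_0(x_1-x_0).
\]
If $x_0\ge x_1/2$, the left-hand side is at most $x_1(x_1-x_0)/2\le x_0(x_1-x_0)$. If $x_0\le x_1/2$, it is at most $\psi(x)-\psi(x_1/2)\le x_1x_0/2\le x_0(x_1-x_0)$. This proves \eqref{iso}.

Suppose that the lemma fails for some $\eta$, and take counterexamples $p_k$ with $\varepsilon_k\to0$. They are nonincreasing, so by Helly's theorem a subsequence converges pointwise to a nonincreasing function $p$. At continuity points of $p$, we have $p_k(t\oplus\varepsilon_k)\to p(t)$. Bounded convergence gives
\[
p(t\oplus t')\ge p(t)p(t')\quad\text{for almost all }(t,t').
\]
The reverse inequality holds for each $p_k$: if the union of two independent random sets lies in $\cE$, then so do both sets.

The right-continuous version of $p$ therefore satisfies $p(t\oplus t')=p(t)p(t')$ for all $t,t'\in(0,1)$. A monotone solution of this equation is $(1-t)^\kappa$ with $\kappa\in[0,\infty]$. This function is continuous on $(0,1)$, so it equals $p$ there.

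Passing to the limit in \eqref{iso} gives $\psi(2^{-\kappa})=0$. Hence $\kappa$ is an integer or $\infty$. Thus $p_k\to(1-t)^{m-1}$ in $L^1$ with $m=\kappa+1$, a contradiction. \hfill$\blacksquare$

\end{document}
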